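# A short proof that universal characteristic factors are pro-nilsystems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Host–Kra and Ziegler that the $k$-th universal characteristic factor of an ergodic system is an inverse limit of $(k-1)$-step nilsystems. The two hard steps of the ergodic proofs are the reduction to finite dimensions and the construction of a transitive nilpotent group. We deduce both from one rigidity theorem, formulated relative to an arbitrary factor and proved by a Hilbert space induction.

## 1. Introduction

### The theorem

A *system* $X=(X,\mu,T)$ is a standard probability space with an invertible measure-preserving map. We identify factors with invariant $\sigma$-algebras modulo null sets, and write $f\in W$ when $f$ is $W$-measurable. Put $Tf=f\circ T$. For distinct nonzero integers $a_1,\dots,a_k$ and bounded $f_i$, let
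$$M_N(f_1,\dots,f_k)=\frac1N\sum_{n=1}^N\prod_{i=1}^kT^{a_in}f_i .$$
A factor $Y$ is *$k$-characteristic* if, for all such $a_i$ and $f_i$,
$$M_N(f_1,\dots,f_k)-M_N\big(E(f_1|Y),\dots,E(f_k|Y)\big)\to0\quad\text{in }L^2.$$
It is *$k$-universal* if it is also contained in every $k$-characteristic factor.

An *$s$-step nilsystem* is a translation on $G/\Gamma$ with Haar measure. Here $G$ is a nilpotent Lie group of class at most $s$, possibly disconnected, and $\Gamma$ is discrete and cocompact.

**Main Theorem** (Ziegler [Z]). *Let $X$ be ergodic and $k\ge2$. Then $X$ has a unique $k$-universal characteristic factor $Y_k(X)$, and $Y_k(X)$ is an inverse limit of a sequence of $(k-1)$-step nilsystems. If $W$ is a factor of $X$, then $Y_k(W)\subset Y_k(X)$.*

The case $k=1$ is the mean ergodic theorem. As in [Z], $Y_1(X)$ is the procyclic factor generated by the $T^a$-invariant sets, $a\neq0$.

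### Previous proofs

I know of three routes to the theorem.

1. Host and Kra [HK1, HK2] and Ziegler [Z] analyse functional equations for cocycles, extending work of Conze–Lesigne [CL] and Furstenberg–Weiss [FW]. They prove connectedness of structure groups and countability of cocycle classes, reduce to finite-dimensional tori, and lift a group action one level at a time. Leibman [L3] showed that the two constructions give the same factors.
2. Candela–Szegedy [CS1] and Gutman–Lian [GL] construct a compact nilspace model. They then apply the structure theory of nilspaces [ACS, GMV].
3. Van Den Eeckhaut and Jamneshan [VJ], completing an argument of Tao, deduce the structure theorem from the Green–Tao–Ziegler inverse theorem [GTZ].

### What is new

The new ingredient is Theorem 5. It says that a "closed" function on the space of cubes which is nearly measurable over a factor $W$ becomes exactly measurable over $W$ after a small correction. The constants do not depend on $W$. We use it twice.

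* With $W$ a large factor, it shows that the Host–Kra factors are generated by finite towers of one-function extensions (Proposition 8).
* With $W$ trivial, it lifts a whole neighbourhood of the identity of a nilpotent Lie group at once. This shows that each such tower is a nilsystem (Proposition 11).

These two applications replace all the steps listed in route 1. We use no topological model, nilspace theory or combinatorial inverse theorem. We also use no equidistribution theorem, and no theorem on factors or joinings of nilsystems.

Several ideas are borrowed, and I reprove what I need of them. Section 2, Proposition 6, Lemma 7 and estimate (8) follow Host and Kra [HK1]. The induction in Theorem 5 is modelled on Eisner and Tao's treatment of functions with nearly maximal seminorm [ET]. Lemma 3 is a relative form of the separation of phase polynomials [BTZ]. That small cocycles are trivial, and that this yields lifts and inverse limits, is a principle of nilspace theory [ACS, GMV, CS2]. The group of pairs in Proposition 11 goes back to [CL]. The minimality argument in Section 6 follows an idea in [Z].

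### Quoted results

Besides basic measure theory, spectral theory and Lie theory, we use three classical facts, once each.

**(Q1) Isometric extensions** ([F, Zi]; see [FW, §7]). Let $Y$ be a factor of an ergodic system $X$. Suppose that no bounded $f\ne0$ satisfies $\frac1H\sum_{h=1}^H\|E(f\,T^h\bar f|Y)\|_2\to0$. Then there are an ergodic extension $\tilde X$ of $X$ and a compact group $K$ of automorphisms of $\tilde X$ with $Y=\tilde X/K$. Every factor between $Y$ and $\tilde X$ is $\tilde X/K'$ for a closed subgroup $K'\le K$. Here $\tilde X/K'$ denotes the $\sigma$-algebra of $K'$-invariant sets.

**(Q2) Extensions of Lie groups** [I]. Let $L$ be a Hausdorff topological group and $A$ a compact central subgroup. If $A$ and $L/A$ are Lie groups, so is $L$.

**(Q3) Nilpotent algebra** (Mal'cev, Lazard, Leibman; see [L1, L2, HK2]). Let $G/\Gamma$ be an $s$-step nilmanifold, with $G$ generated by its identity component $G^0$ and one further element. Put $G_0=G_1=G$ and $G_{j+1}=[G,G_j]$. Then $G_j$ is closed and $\Gamma\cap G_j$ is cocompact in $G_j$. The sequences
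$$i\mapsto g_0\,g_1^{\binom i1}\cdots g_s^{\binom is},\qquad g_j\in G_j,$$
form a group under pointwise multiplication.

### Notation

From now on $X$ is ergodic. We write $\|\cdot\|$ for the $L^2$ norm, $\operatorname{Av}_h$ for $\lim_H\frac1H\sum_{h=1}^H$, and $\operatorname{dist}(f,W)=\|f-E(f|W)\|$.

A *phase* is a measurable function of modulus one. For a phase $f$, put $\Delta f=Tf/f$. For phases $f,g$ we have
$$\|fg-1\|\le\|f-1\|+\|g-1\|,\qquad \operatorname{dist}(fg,W)\le\operatorname{dist}(f,W)+\operatorname{dist}(g,W).$$

## 2. Cubes

Let $\mathcal I$ denote the invariant $\sigma$-algebra of any system. Put $X^{[0]}=X$. Let $X^{[n+1]}=X^{[n]}\times X^{[n]}$ carry the diagonal transformation, still written $T$, and the measure defined by
$$\int F\otimes F'\,d\mu^{[n+1]}=\int E(F|\mathcal I)\,E(F'|\mathcal I)\,d\mu^{[n]}.\tag{1}$$
Points of $X^{[n]}$ are written $x=(x_\omega)_{\omega\in\{0,1\}^n}$. By the mean ergodic theorem, the construction commutes with factor maps. So if $W$ is a factor of $X$, then $W^{[n]}$ is the factor of $X^{[n]}$ generated by the functions $f(x_\omega)$ with $f\in W$.

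A *facet* is a set $\alpha=\{\omega_i=0\}$ or $\alpha=\{\omega_i=1\}$. Its complement is $\alpha'$. For a map $g$ and any $\alpha\subset\{0,1\}^n$, let $g^\alpha$ apply $g$ to the coordinates in $\alpha$ and fix the others.

**(C1)** *The measure $\mu^{[n]}$ is invariant under permutations of the $n$ directions and under the reflections $\omega_i\mapsto1-\omega_i$. In particular, $x|_\alpha$ has law $\mu^{[n-1]}$ for each facet $\alpha$.*

Reflection in the last direction preserves (1). To exchange two adjacent directions, it suffices to treat $B^{[2]}$ for an arbitrary system $B$. By ergodic decomposition we may take $B$ ergodic. The invariant functions on $B\times B$ then have an orthonormal basis $e\otimes\bar e$, with one eigenfunction $e$ for each eigenvalue. So the integral of $\bigotimes f_\omega$ over $B^{[2]}$ is
$$\sum_e\int f_{00}e\int f_{10}\bar e\int f_{01}\bar e\int f_{11}e,$$
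which is symmetric in $f_{10}$ and $f_{01}$.

**(C2)** *If an invertible map $S$ preserves $\mu^{[n]}$ and $\mathcal I$, then $S\times S$ preserves $\mu^{[n+1]}$. If $g$ is an automorphism of $X$ and $\alpha$ is a facet, then $g^\alpha$ is an automorphism of $X^{[n]}$.*

The first claim follows from (1). For the second, start from $g\times\mathrm{id}$ on $(X^{[1]},\mu\times\mu)$, iterate the first claim, and use (C1).

The commuting automorphisms $T^\alpha$, for facets $\alpha$, are the *face maps*. For a phase $c$ on $X^{[n]}$, put $\Delta_\alpha c=c\circ T^\alpha/c$.

**(C3)** *A function on $X^{[n]}$ is $T^{\alpha'}$-invariant if and only if it is a function of $x|_\alpha$.*

Take $\alpha=\{\omega_n=0\}$. The averages of $F\otimes T^hF'$ converge to $F\otimes E(F'|\mathcal I)$. By (1), this equals $\big(F\,E(F'|\mathcal I)\big)\otimes1$, which proves (C3).

By iteration, the functions fixed by all the maps $T^{\{\omega_i=1\}}$ are the functions of $x_0$. Hence *the face maps generate an ergodic group*.

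Also, $E(F(x|_\alpha)\,|\,W^{[n]})$ is $T^{\alpha'}$-invariant. Applying (C3) to $W$ gives
$$\operatorname{dist}\big(F(x|_\alpha),W^{[n]}\big)=\operatorname{dist}\big(F,W^{[n-1]}\big).\tag{2}$$

For bounded $f$ put $d^0f=f$ and $d^{n+1}f=d^nf\otimes\overline{d^nf}$. For $n\ge1$ put $\|f\|_{U^n}^{2^n}=\int d^nf\,d\mu^{[n]}$. By (1) and the mean ergodic theorem,
$$\|f\|_{U^{n+1}}^{2^{n+1}}=\|E(d^nf|\mathcal I)\|^2=\operatorname{Av}_h\|f\,T^h\bar f\|_{U^n}^{2^n}.\tag{3}$$
Applying Cauchy–Schwarz to (1) once in each direction gives
$$\Big|\int\prod_\omega f_\omega(x_\omega)\,d\mu^{[n]}\Big|\le\prod_\omega\|f_\omega\|_{U^n}.\tag{4}$$

On $X^{[k+1]}$ write $x_*=(x_\omega)_{\omega\ne0}$. Define the factor $Z_k=Z_k(X)$ by declaring that $f\in Z_k$ when $f(x_0)$ agrees almost everywhere with a function of $x_*$. The factor $Z_0$ is trivial.

**Lemma 1.** *For bounded $f$, the following are equivalent:*

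*(a) $\|f\|_{U^{k+1}}=0$;*

*(b) $f(x_0)$ is orthogonal to all functions of $x_*$;*

*(c) $E(f|Z_k)=0$.*

*Moreover, $Z_k(W)=W\cap Z_k(X)$ for every factor $W$.*

*Proof.* Inequality (4) shows that (a) implies (b). By the definitions, (b) implies (a) and (c).

Let $F$ be a function of $x_*$. Its averages under the maps $T^{\{\omega_i=1\}}$ are functions of $x_*$, and they converge to $E(F|x_0)$. So $E(F|x_0)\in Z_k$, and (c) implies (b).

Clearly $Z_k(W)\subset W\cap Z_k(X)$. If $f\in W\cap Z_k(X)$ is bounded, then $f-E(f|Z_k(W))$ satisfies (a) and lies in $Z_k(X)$, so it vanishes. ∎

We say that $X$ has *order $k$* if $Z_k(X)=X$. By Lemma 1, $Z_k(X)$ always has order $k$.

## 3. Relative rigidity

Throughout this section $W$ is an arbitrary factor of $X$.

**Lemma 2.** *Let an ergodic group of measure-preserving maps preserve a $\sigma$-algebra $\mathcal B$. Let $F$ be a phase with $F\circ S/F\in\mathcal B$ for all $S$ in a generating set. Then $F\in\mathcal B$ or $E(F|\mathcal B)=0$. In particular, $\operatorname{dist}(F,\mathcal B)<1$ implies $F\in\mathcal B$.*

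*Proof.* The function $\bar F\,E(F|\mathcal B)$ is invariant, hence constant. ∎

**Lemma 3.** *Let $q$ be a phase with $d^nq\in W^{[n]}$. Then $\Delta^nq\in W$. If also $\|q-1\|<2^{-n}$, then $q\in W$.*

*Proof.* For $\alpha=\{\omega_n=0\}$ we have $\Delta_\alpha d^nq=(d^{n-1}\Delta q)(x|_\alpha)$. By (2), $d^{n-1}\Delta q\in W^{[n-1]}$. Iterating gives the first claim.

For the second, $\|\Delta^jq-1\|\le2^j\|q-1\|<1$ for $j\le n$. So Lemma 2 gives $\Delta^jq\in W$ successively for $j=n-1,\dots,0$. ∎

The next lemma is a relative version of Wiener's lemma on atoms of spectral measures.

**Lemma 4.** *Let $\sigma$ be a phase, and put $\sigma_h=\sigma\cdot T\sigma\cdots T^{h-1}\sigma$. Suppose that $\operatorname{dist}(\sigma_h,W)\le\eta<1/2$ for all $h\ge1$. Then there is a phase $f$ with $\|f-1\|\le2\eta$ and $\Delta f/\sigma\in W$.*

*Proof.* Disintegrate $\mu=\int\mu_w\,d\nu(w)$ over $W$. The operator $R=\bar\sigma T$ maps $L^2(\mu_{Tw})$ unitarily onto $L^2(\mu_w)$, and $R^h1=\bar\sigma_h$.

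Apply the mean ergodic theorem to $R\otimes\bar R$ on $L^2(\int\mu_w\times\mu_w\,d\nu)$. It gives an invariant kernel
$$Q=\operatorname{Av}_h\ \bar\sigma_h\otimes\sigma_h .$$
Let $Q_w$ be the corresponding integral operator on $L^2(\mu_w)$. Invariance means that $Q_wR=RQ_{Tw}$.

For almost every $w$, the operator $Q_w$ is a Hilbert–Schmidt limit, along a subsequence, of averages of rank-one orthogonal projections. So it is positive and has trace at most $1$. Also
$$\int\langle Q_w1,1\rangle\,d\nu=\operatorname{Av}_h\|E(\sigma_h|W)\|^2\ge1-\eta^2.\tag{5}$$
The top eigenvalue $\lambda$ of $Q_w$ is $T$-invariant, hence constant. By (5), $\lambda\ge1-\eta^2>1/2$. It is therefore simple, and all other eigenvalues are at most $\eta^2$.

The projection onto its eigenspace is $\lim_m(Q_w/\lambda)^m$, which depends measurably on $w$. So we can choose a measurable $f$ that restricts to a unit top eigenvector on each fibre, with $t_w:=\int f\,d\mu_w\ge0$.

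Simplicity gives $Rf=\theta f$ for a phase $\theta\in W$. Thus $|f|$ is invariant, so $|f|=1$ and $\Delta f/\sigma=\theta$.

Finally, $\langle Q_w1,1\rangle\le t_w^2+\eta^2\le t_w+\eta^2$. With (5) this gives $\int f\ge1-2\eta^2$, that is, $\|f-1\|^2\le4\eta^2$. ∎

**Definition.** A phase $c$ on $X^{[n]}$ is *closed* if:

(i) permutations of the directions fix $c$, and each reflection sends $c$ to $\bar c$;

(ii) $\Delta_\alpha\Delta_{\alpha'}c=1$ for every facet $\alpha$.

For $n=0$ both conditions are empty. Condition (ii) holds at $\alpha$ whenever $c$ is the product of a phase depending on $x|_\alpha$ and a phase depending on $x|_{\alpha'}$. In particular, $d^nf$ is closed for every phase $f$.

**Theorem 5 (relative rigidity).** *For $n\ge0$ and $\varepsilon>0$ there is $\delta=\delta(n,\varepsilon)>0$, independent of $X$ and $W$, with the following property. If $c$ is a closed phase on $X^{[n]}$ and $\operatorname{dist}(c,W^{[n]})<\delta$, then there is a phase $f$ on $X$ with*
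$$\|f-1\|<\varepsilon\qquad\text{and}\qquad c/d^nf\in W^{[n]}.$$

*Proof.* For $n=0$, let $c'\in W$ be a phase that is pointwise nearest to $E(c|W)$. Then $\|c-c'\|\le2\operatorname{dist}(c,W)$. Take $f=c/c'$ and $\delta=\varepsilon/2$.

Assume the theorem for $n$, and put
$$\eta=\tfrac18\min(\varepsilon,2^{-n}),\qquad \delta=\tfrac12\min\big(1,\delta(n,\eta)\big).$$
Let $c$ be closed on $X^{[n+1]}$, with $\operatorname{dist}(c,W^{[n+1]})<\delta$. Let $\alpha=\{\omega_{n+1}=0\}$.

*Differentiate.* For $h\ge1$ put $c_h=c\circ(T^\alpha)^h/c$. By (ii), $c_h$ is $T^{\alpha'}$-invariant. By (C3), we may regard it as a phase on $X^{[n]}$. It is closed, because $T^\alpha$ commutes with the face maps and with the symmetries of the first $n$ directions. By its definition and (2),
$$c_{h+1}=c_1\cdot Tc_h,\qquad\operatorname{dist}(c_h,W^{[n]})<2\delta .$$
The induction hypothesis gives phases $f_h$ with $\|f_h-1\|<\eta$ and $c_h/d^nf_h\in W^{[n]}$.

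*Compare.* The phase $q_h=f_1\cdot Tf_h/f_{h+1}$ satisfies $d^nq_h\in W^{[n]}$ and $\|q_h-1\|<3\eta<2^{-n}$. By Lemma 3, $q_h\in W$.

Put $\sigma=f_1$, and define $\sigma_h$ as in Lemma 4. Since $\sigma_{h+1}/f_{h+1}=q_h\,T(\sigma_h/f_h)$, induction on $h$ gives $\sigma_h/f_h\in W$. Hence $\operatorname{dist}(\sigma_h,W)<\eta$ for every $h$.

*Integrate.* Lemma 4 gives a phase $f$ with $\|f-1\|\le2\eta<\varepsilon$ and $\Delta f/f_1\in W$. Put $c'=c/d^{n+1}f$. Then
$$\Delta_\alpha c'=(c_1/d^n\Delta f)(x|_\alpha)\in W^{[n+1]}.$$
By (i), $\Delta_\beta c'\in W^{[n+1]}$ for every facet $\beta$. Moreover,
$$\operatorname{dist}(c',W^{[n+1]})<\delta+2^{n+2}\eta\le1.$$
The face maps generate an ergodic group, so Lemma 2 gives $c'\in W^{[n+1]}$. ∎

## 4. Approximation by towers

**Proposition 6.** *A system $X$ of order $k\ge1$ is generated by the phases $\phi$ with $\Delta\phi\in Z_{k-1}$.*

*Proof.* Put $Y=Z_{k-1}(X)$. If $|g|\le1$, Lemma 1 lets us replace $g(x_0)$ by $E(g|Y)(x_0)$ in $\int d^kg$. Hence $\|g\|_{U^k}^{2^k}\le\|E(g|Y)\|$. By (3), a bounded $f$ with $\operatorname{Av}_h\|E(f\,T^h\bar f|Y)\|=0$ has $\|f\|_{U^{k+1}}=0$, and so $f=0$.

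Thus (Q1) applies. By Lemma 1, $X\cap Z_{k-1}(\tilde X)=Y$ and $X\subset Z_k(\tilde X)$. Write
$$Y=\tilde X/K,\qquad X=\tilde X/H,\qquad Z_{k-1}(\tilde X)=\tilde X/N .$$

Let $u\in N$ and $g\in K$. For every bounded $f$ on $\tilde X$, the function $f\circ u-f$ has zero expectation on $Z_{k-1}(\tilde X)$. By Lemma 1, $u^{\{0\}}$ therefore preserves $\tilde\mu^{[k]}$. It commutes with $T$, so (C2) shows that $u^e$ preserves $\tilde\mu^{[k+1]}$, where $e$ is the edge $\{0\}^k\times\{0,1\}$.

The map $g^\alpha$ with $\alpha=\{\omega_{k+1}=0\}$ also preserves $\tilde\mu^{[k+1]}$. Hence so does $[u^e,g^\alpha]=[u,g]^{\{0\}}$. This map fixes $x_*$, so $[u,g]$ fixes every function in $Z_k(\tilde X)$.

Thus $N$ commutes with $K$ on $L^2(Z_k(\tilde X))$. It therefore preserves the space $L^2(X)$ of $H$-fixed vectors, and acts on it as a compact abelian group. Its fixed space there is $L^2(Y)$.

Consequently $L^2(X)$ is spanned by nonzero functions $f$ with $f\circ u=\chi(u)f$ for a character $\chi$ of $N$. The translates $T^jf$, $j\ge0$, have the same character, and their supports cover $X$ by ergodicity. At each point put $\phi=T^jf/|T^jf|$, using the least $j$ for which $T^jf\ne0$ there. Then $\phi$ is a phase with character $\chi$. So $\Delta\phi\in Y$ and $f/\phi\in Y$. These phases $\phi$, together with the phases in $Y$, generate $X$. ∎

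**Lemma 7.** *Let $X$ have order $k\ge1$, let $W$ be a factor, and let $\phi$ be a phase with $\Delta\phi\in W$. Then $d^{k+1}\phi=F\otimes\bar F$ for a phase $F\in W^{[k]}$.*

*Proof.* Since $X$ has order $k$, (3) and Lemma 1 show that $\Phi_0=E(d^k\phi|\mathcal I)$ is nonzero. By the mean ergodic theorem, $\Phi_0/d^k\phi\in W^{[k]}$.

Enumerate the translates of $\Phi_0$ under the group generated by the face maps as $\Phi_0,\Phi_1,\dots$. Each $\Phi_j$ is $T$-invariant. Each satisfies $\Phi_j/d^k\phi\in W^{[k]}$, since face maps multiply $d^k\phi$ by phases in $W^{[k]}$. The supports of the $\Phi_j$ cover $X^{[k]}$, by ergodicity of that group.

At each point put $\Phi=\Phi_j/|\Phi_j|$, using the least $j$ for which $\Phi_j\neq0$ there. Then $\Phi$ is an invariant phase and $F:=d^k\phi/\Phi\in W^{[k]}$. By (1), $\Phi\otimes\bar\Phi=1$ on $X^{[k+1]}$, so $d^{k+1}\phi=F\otimes\bar F$. ∎

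A *tower* is a $\sigma$-algebra generated by finitely many phases $\phi_1,\dots,\phi_r$ such that each $\Delta\phi_i$ is measurable with respect to $\phi_1,\dots,\phi_{i-1}$. Towers are factors. The join of two towers is a tower, as we see by concatenating the lists.

**Proposition 8.** *A system of order $k$ is generated by an increasing sequence of towers.*

*Proof.* We induct on $k$; the case $k=0$ is trivial. Write $Z_{k-1}=\bigvee_mW_m$ for an increasing sequence of towers. Let $\phi$ be a phase with $\Delta\phi\in Z_{k-1}$, and let $\varepsilon>0$.

By Lemma 7, $d^{k+1}\phi$ is measurable with respect to $Z_{k-1}^{[k+1]}=\bigvee_mW_m^{[k+1]}$. So for some $m$,
$$\operatorname{dist}\big(d^{k+1}\phi,W_m^{[k+1]}\big)<\delta(k+1,\varepsilon).$$
Theorem 5 gives a phase $p=\phi/f$ with $\|p-\phi\|<\varepsilon$ and $d^{k+1}p\in W_m^{[k+1]}$. By Lemma 3, $\Delta^{k+1}p\in W_m$. Appending
$$\Delta^kp,\ \dots,\ \Delta p,\ p$$
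to the list defining $W_m$ gives a tower containing $p$.

Thus $\phi$ is measurable with respect to the join of all towers. By Proposition 6, this join is $X$. Since $L^2(X)$ is separable and towers are closed under finite joins, an increasing sequence suffices. ∎

## 5. Towers are nilsystems

Let $W=(G/\Gamma,\nu,a)$ be an ergodic nilsystem. The open subgroup $\langle G^0,a\rangle$ has open invariant orbits, so it is transitive. We may therefore always assume that $G=\langle G^0,a\rangle$.

We need the known fact that $G$ acts on the cubes of $W$. It follows from a standard Mautner argument.

**Lemma 9.** *In a continuous unitary representation of a nilpotent Lie group $L$, the space $V$ of vectors fixed by an element $t\in L$ is invariant under $L^0$.*

*Proof.* Assume that $L=\langle L^0,t\rangle$, and induct on $\dim L$. If $\operatorname{Ad}t=1$, then $t$ is central and we are done. Otherwise let $N$ be the pointwise stabiliser of $V$, with Lie algebra $\mathfrak n\subset\mathfrak l$.

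Suppose that $s\in N$ and $D=\operatorname{Ad}s-1\neq0$. Choose $j\ge1$ with $D^j\ne0=D^{j+1}$. For $\xi\in\mathfrak l$ put $g_m=\exp(\xi/\binom mj)$. Then $g_m\to1$ and $s^mg_ms^{-m}\to\exp(D^j\xi)$. For $v\in V$,
$$\|s^mg_ms^{-m}v-v\|=\|g_mv-v\|\to0 .$$
So $D^j\mathfrak l\subset\mathfrak n$, and in particular $\mathfrak n\cap D\mathfrak l\ne0$. Taking $s=t$ shows that $\mathfrak n\ne0$.

The series $\mathfrak l_1=\mathfrak l$, $\mathfrak l_{i+1}=\sum_{g\in L}(\operatorname{Ad}g-1)\mathfrak l_i$ reaches $0$. Take $0\ne\zeta\in\mathfrak n\cap\mathfrak l_i$ with $i$ maximal. Then $(\operatorname{Ad}t-1)\zeta\in\mathfrak n\cap\mathfrak l_{i+1}=0$. For $s=\exp\zeta$ we have $D\mathfrak l\subset[\zeta,\mathfrak l]\subset\mathfrak l_{i+1}$. The previous paragraph then forces $D=0$, so $\operatorname{ad}\zeta=0$.

Hence $C=\overline{\exp\mathbb R\zeta}\subset N$ is central in $L$. Apply the induction hypothesis to $L/C$, acting on the space of $C$-fixed vectors, which contains $V$. ∎

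**Corollary 10.** *For $g\in G$ and every facet $\alpha$, the map $g^\alpha$ preserves $\nu^{[n]}$.*

*Proof.* For $g=a$ this is (C2), so let $g\in G^0$. Let $L_n$ be the closed subgroup of $G^{2^n}$ preserving $\nu^{[n]}$. By Lemma 9 with $t=(a,\dots,a)$, each $S\in L_n^0$ preserves $\mathcal I$. By (C2) and connectedness, $S\times S\in L_{n+1}^0$. Start from $(g,1)\in L_1^0$, iterate, and use (C1). ∎

**Proposition 11.** *Let $X$ have order $k\ge1$, and let the factor $W$ be a $k$-step nilsystem. If $\phi$ is a phase with $\Delta\phi\in W$, then the factor generated by $W$ and $\phi$ is a $k$-step nilsystem.*

*Proof.* Write $W=(G/\Gamma,\nu,a)$ as above.

*Step 1: coordinates.* Write $\{m:\phi^m\in W\}=q\mathbb Z$ with $q\ge0$. If $q>0$, divide $\phi$ by a $W$-measurable $q$-th root of $\phi^q$. Now $\phi$ takes values in $A=\{z\in S^1:z^q=1\}$, which is the whole circle if $q=0$.

By Lemma 2, $E(\phi^m|W)=0$ for $m\notin q\mathbb Z$. So our factor is $W\times A$ with product measure, and
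$$T(w,z)=(aw,\rho(w)z),\qquad\rho=\Delta\phi .$$
By Lemma 7, $c:=d^{k+1}\phi=F\otimes\bar F$ is a function on $W^{[k+1]}$. It takes values in $A$ and satisfies (i).

*Step 2: a nilpotent group.* Consider the pairs $(g,f)$ with $g\in G$ and $f:W\to A$ measurable, modulo null sets. They multiply by
$$(g,f)(g',f')=(gg',(f\circ g')f')$$
and act on $W\times A$ by $(w,z)\mapsto(gw,f(w)z)$. With the $L^2$ topology on $f$, they form a second countable Hausdorff topological group.

On $W^{[k+1]}\times A^{2^{k+1}}$, with product measure, put
$$J(w,z)=\overline{c(w)}\prod_\omega z_\omega^{(-1)^{|\omega|}},\qquad|\omega|=\sum_i\omega_i.$$
By Corollary 10, the maps $(g,f)^\alpha$ preserve this measure. Let $L$ be the group of pairs $l$ such that $l^\alpha$ fixes $J$ for every facet $\alpha$. By (i), it suffices to test $\alpha=\{\omega_{k+1}=0\}$. Thus
$$(g,f)\in L\iff d^kf=B_g,\qquad\text{where } B_g=F\circ(g,\dots,g)/F.\tag{6}$$
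Note that $B_g(w|_\alpha)=c(g^\alpha w)/c(w)$. In particular $B_a=d^k\rho$, so $(a,\rho)\in L$. The constants $A$ form a central subgroup of $L$.

Let $l_1,\dots,l_{k+1}\in L$. Their iterated commutator has the form $l=(1,f)$, since $G$ is $k$-step. The iterated commutator of the maps $l_i^{\{\omega_i=0\}}$ is $l^{\{0\}}$. This map fixes $J$, and it also multiplies $J$ by $f(w_0)$. Hence $f=1$, and $L$ is $k$-step nilpotent.

*Step 3: $L$ is a Lie group that maps onto $G$.* We first check that $B_g$ is closed. It inherits (i) from $c$. For (ii), let $\beta$ be a facet in one of the first $k$ directions. Since $c=F\otimes\bar F$ is symmetric, it is a product of a phase in $w|_\beta$ and a phase in $w|_{\beta'}$. The same is true of $c\circ g^\alpha$, because $g^\alpha$ acts coordinatewise and preserves the measure. So $\Delta_\beta\Delta_{\beta'}(c\circ g^\alpha/c)=1$.

As $g\to1$, we have $\|B_g-1\|\to0$. Apply Theorem 5 to the system $W$ and its trivial factor. For all $g$ sufficiently near $1$, it gives a phase $f$, as close to $1$ as we wish, such that $B_g/d^kf$ is constant. This constant is real by (i) and is close to $1$, so it equals $1$.

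If $q>0$, then $d^k(f^q)=B_g^q=1$. By Lemma 3, $f^q$ is a constant near $1$. Dividing $f$ by the $q$-th root of this constant nearest to $1$ makes $f$ take values in $A$, and does not change $d^kf$.

By (6), every $g$ near the identity of $G$ thus has a lift near the identity of $L$. So the projection $L\to G$ is open. Its image contains $a$, so it is onto. Its kernel consists of the pairs $(1,f)$ with $d^kf=1$, and by Lemma 3, $A$ is open in this kernel. Hence $L/A\to G$ is a local isomorphism. By (Q2), $L$ is a Lie group.

*Step 4: $W\times A$ is a nilmanifold of $L$.* The group $L$ acts transitively on $W$ through $G$, and $A$ is transitive on the fibres. It remains to deal with null sets.

Write $l=(g_l,f_l)$, and choose $f_l(w)$ jointly measurable in $l$ and $w$. By Fubini, there is a point $o\in W$ such that $b(l):=f_l(o)$ satisfies, for Haar-almost every $l$,
$$b(ll')=f_l(l'o)\,b(l')\quad\text{for almost every }l'.\tag{7}$$
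The set of $l$ satisfying (7) is conull and closed under products. So it is all of $L$.

Let $H\le L$ be the stabiliser of $o$. Its image in $G$ is discrete, so $A$ is open in $H$. For $h\in H$, equation (7) shows that $l'\mapsto b(l'h)/b(l')$ is invariant under all left translations. It is therefore almost everywhere a constant $\chi(h)\in A$. The map $\chi:H\to A$ is a homomorphism, and by (7) it is the identity on $A$.

Put $\Lambda=\ker\chi$. Then $\Lambda\cap A=\{1\}$, so $\Lambda$ is discrete. Also $H=\Lambda A$ and $L/H=W$, so $\Lambda$ is cocompact.

Since $\Lambda$ is countable, $b$ descends to $L/\Lambda$ modulo null sets. Define
$$\Psi:L/\Lambda\to W\times A,\qquad\Psi(l\Lambda)=(lo,b(l)).$$
By (7), $\Psi$ intertwines the two actions of each element of $L$.

Choose a Borel section $s:W\to L$ with $s(w)o=w$. The map $(w,z)\mapsto s(w)z\Lambda$ identifies $W\times A$ with $L/\Lambda$, and product measure with Haar measure. In these coordinates, $A$-equivariance gives $\Psi(w,z)=(w,\theta(w)z)$ for a measurable $\theta:W\to A$. So $\Psi$ is an isomorphism of probability spaces. It carries translation by $(a,\rho)$ to $T$. ∎

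Starting from the one-point system, Proposition 11 shows that every tower in a system of order $k$ is a $k$-step nilsystem. Proposition 8 now gives the Host–Kra structure theorem.

**Theorem 12.** *For $k\ge1$, the factor $Z_k(X)$ is generated by an increasing sequence of factors that are $k$-step nilsystems.* ∎

## 6. Proof of the Main Theorem

Fix $k\ge2$. We show that $Z_{k-1}$ is $k$-universal. Uniqueness is then automatic, and the other assertions follow from Theorem 12 and Lemma 1.

### The factor $Z_{k-1}$ is $k$-characteristic

We prove that, for $|f_i|\le1$,
$$\limsup_N\|M_N(f_1,\dots,f_k)\|^2\le C\,\|f_1\|_{U^k}.\tag{8}$$
Here and below, constants depend only on the $a_i$. By relabelling, the same bound holds with any $f_i$ in place of $f_1$. Lemma 1 and multilinearity then give the claim.

Put $g_{i,h}=f_i\,T^{a_ih}\bar f_i$ and
$$m_h=\limsup_N\Big\|\frac1N\sum_{n=1}^N\prod_{i<k}T^{(a_i-a_k)n}g_{i,h}\Big\|.$$
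Apply van der Corput's inequality, compose each inner product with $T^{-a_kn}$, and use Cauchy–Schwarz. This bounds the left side of (8) by the upper Cesàro mean of $m_h$.

Restricting a nonnegative even sequence to the multiples of $a_1$ increases its upper mean by a factor of at most $|a_1|$. We use this in both cases below.

Suppose that $k=2$. By the mean ergodic theorem, $m_h^2=\sum_e|\int e\,g_{1,h}|^2$, where $e$ runs over an orthonormal basis of the $T^{a_1-a_2}$-invariant functions. We can take this basis to consist of at most $|a_1-a_2|$ eigenfunctions of modulus one. For each $e$, (3) gives
$$\operatorname{Av}_h\Big|\int ef_1\,T^h\bar f_1\Big|^2=\big\langle d^1(ef_1),E(d^1f_1|\mathcal I)\big\rangle\le\|f_1\|_{U^2}^2 .$$
So the upper mean of $m_h^2$ is at most $C\|f_1\|_{U^2}^2$, and (8) follows.

Suppose that $k\ge3$. By induction, $m_h^{2^k}\le C\|g_{1,h}\|_{U^{k-1}}^{2^{k-1}}$. By (3), the upper mean of the right side is at most $C'\|f_1\|_{U^k}^{2^k}$. Hölder's inequality gives (8).

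### Every $k$-characteristic factor $Y$ contains $Z_{k-1}$

By Theorem 12, it suffices to show that $Y$ contains each factor $W=(G/\Gamma,\nu,a)$ that is a $(k-1)$-step nilsystem. Let $P$ be the group of sequences in (Q3), with $s=k-1$, and put
$$\Omega=\{(p(0)\Gamma,\dots,p(k)\Gamma):p\in P\}\subset W^{k+1}.$$
The coefficient $g_j$ of $p$ is determined by $p(0),\dots,p(j)$. Indeed, $p(j)$ is a word in $g_0,\dots,g_{j-1}$ followed by $g_j$.

*The set $\Omega$ is compact.* Multiply $p$ on the right by $i\mapsto\gamma^{\binom ij}$, where $\gamma\in\Gamma\cap G_j$. This leaves the point of $\Omega$ and the coefficients $g_0,\dots,g_{j-1}$ unchanged, and replaces $g_j$ by $g_j\gamma$. Doing this for $j=0,\dots,k-1$ in turn puts all the coefficients in fixed compact sets.

*On $\Omega$, the first $k$ coordinates determine the last.* Suppose that $p$ and $p'$ give the same first $k$ coordinates. Then $r=p^{-1}p'\in P$ takes values in $\Gamma$ at $0,\dots,k-1$. So all its coefficients lie in $\Gamma$, and $r(k)\in\Gamma$.

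By compactness, the last coordinate is a continuous function of the others on a compact subset of $W^k$. For $w=g\Gamma$ and any $n$, the sequence $p(i)=a^{kn}g\,(g^{-1}a^{-n}g)^i$ shows that
$$(T^{kn}w,\dots,T^nw,w)\in\Omega .$$

Let $f\in C(W)$ and $\varepsilon>0$. By Stone–Weierstrass, there are finitely many functions $f_{r,i}\in C(W)$ such that
$$\Big|f(w)-\sum_r\prod_{i=1}^kf_{r,i}(T^{in}w)\Big|\le\varepsilon\qquad\text{for all }w\text{ and }n.$$
Average over $n\le N$, with $a_i=i$. Then $f$ is within $\varepsilon$ of $\sum_rM_N(f_{r,1},\dots,f_{r,k})$ for every $N$. Since $Y$ is characteristic, the distance of this sum from $L^2(Y)$ tends to $0$.

Thus $\operatorname{dist}(f,Y)\le\varepsilon$ for every $\varepsilon>0$, and $W\subset Y$. This proves the Main Theorem. ∎

As in [Z], the $L^2$ convergence of $M_N$ follows from the Main Theorem and the known convergence on nilsystems [L2].
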